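# Exact asymptotics of the Floquet eigenvalue of a periodically gated cell division equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaubert and Lepoutre found the limit of the growth rate of an age-structured population as the division rate $\kappa$ tends to infinity, when division is gated by a square wave. They also gave an upper bound on the error. We find the limit for arbitrary measurable gates and age profiles. We show that the error is either at least of order $1/\kappa$ or exponentially small, and in the second case we determine the exact exponent. For the square wave we give an explicit asymptotic equivalent of the error for every value of the parameters, and the transition profile at the jumps of the limiting staircase.

## 1. The problem and known results

Consider
$$\partial_tn+\partial_xn+Kn=0,\qquad n(t,0)=2\int_0^\infty Kn\,dx,\qquad K(t,x)=\kappa\,\psi(t)B(x)\mathbf 1_{x\ge a},$$
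with $a,\kappa>0$. Time is scaled so that the period is 1. We assume throughout the hypotheses of the existence theorem of Gaubert and Lepoutre [GL, Theorem A.1]:

**(H)** The functions $\psi\ge0$ and $B>0$ are bounded and measurable, $\psi$ is 1-periodic, and $\int_0^\infty\psi(t\pm x)B(x)\,dx=\infty$ for all $t$.

Let $\lambda^\kappa>0$ be the Floquet eigenvalue, that is, the growth rate. To my knowledge, the best results on the limit $\kappa\to\infty$ are the following two from [GL].

* If $\inf\psi>0$, then $\lambda^\kappa\to(\log2)/a$.
* (Their main theorem, Theorem 1.2.) Let $B\equiv1$ and $\psi=\mathbf 1_{[0,\tau)+\mathbb Z}$ with $0<\tau<1$. Put $N_a=\min\{n\ge1:na\in[\tau,1]+\mathbb Z\}$. Then $\lambda^\kappa\to\lambda^\infty=N_a\log2/\lceil N_aa\rceil$, a staircase function of $a$, and
$$0\le\lambda^\infty-\lambda^\kappa\le\lambda^\infty e^{-\kappa r},\qquad r=\min\big((a_r-a)/2,\ \tau\big).\tag{1}$$
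Here $a_r$ is the right end of the step containing $a$. No rate results when $a=a_r$.

In addition, for $B\equiv1$, $a=1$ and continuous positive $\psi$, Clairambault, Gaubert and Lepoutre [CGL, Theorem 2] showed that $\lambda^\kappa$ is unchanged when $\psi$ is replaced by its mean. That special case of Theorem 3 below follows from their result.

## 2. New results

### The limit

Let
$$S=\Big\{t:\int_t^{t+\varepsilon}\psi>0\ \text{ for all }\varepsilon>0\Big\}.$$
The complement of $S$ is the disjoint union of the *gaps* $[\ell,\ell')$, where $[\ell,\ell']$ ranges over the maximal nontrivial intervals on which $\psi=0$ a.e. There may be infinitely many gaps in a period. Put
$$G(t)=\min\big(S\cap[t,\infty)\big),\qquad F(v)=G(v+a).$$
Thus $F(v)$ is the earliest time at which a cell born at time $v$ can divide.

The map $F$ is nondecreasing and right-continuous, and $F(v+1)=F(v)+1$. Like every nondecreasing map commuting with integer translations, it has a rotation number $\rho$ (see [RT]), which satisfies
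$$|F^n(v)-v-n\rho|\le1\qquad\text{for all }n,v.\tag{2}$$
Clearly $\rho\ge a$, with equality if there is no gap. Set
$$\lambda^\infty=\frac{\log2}{\rho},\qquad \Delta=\lambda^\infty-\lambda^\kappa .$$

**Theorem 1.** Assume (H).

1. We have $\Delta\ge0$, and $\Delta\to0$ as $\kappa\to\infty$.
2. If there is a gap of length $g$, then $\rho>a$, except possibly when $a$ is rational with denominator at most $1/g$.
3. If $\rho>a$, then $\rho$ is rational and does not change when $a$ is slightly increased.

### The exact exponential rate

Let $H(v,t)=\int_{v+a}^t\psi(s)B(s-v)\,ds$ for $t\ge v+a$, and $H(v,t)=0$ otherwise. A *path* is a sequence $t_0,\dots,t_n$ with $t_i\in S$ and $t_i\ge t_{i-1}+a$ for $i\ge1$. Its *cost* is $\sum_iH(t_{i-1},t_i)$.

Suppose $\rho>a$, and write $\rho=P/N$ in lowest terms. The set $Z=\{z:F^N(z)=z+P\}$ is nonempty and finite modulo 1 (Lemma 7). For $z\in Z$, let $z^+$ be the next point of $Z$. Define
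$$V(z)=\inf\{\text{cost of }(t_0,\dots,t_{mN}):\ m\ge1,\ t_0=z,\ t_{mN}\ge z^++mP\},\qquad R=\max_{z\in Z}V(z).$$

**Theorem 2.** Assume (H).

1. If $\rho>a$, then $0<R<\infty$ and $\lim_{\kappa\to\infty}\kappa^{-1}\log\Delta=-R$.
2. If $\rho=a$, then $\liminf_{\kappa\to\infty}\kappa\Delta>0$.

Neither theorem needs the monotonicity condition of the comparison principle in [GL].

**Theorem 3.** Assume (H), $B\equiv1$, and $\rho=a=P/N$ in lowest terms. Then
$$\lim_{\kappa\to\infty}\kappa\Delta=\frac{\log2}{a^2\,\mathcal H},\qquad\mathcal H=\int_0^1\Big(\frac1N\sum_{j=0}^{N-1}\frac1{\psi(t+j/N)}\Big)^{-1}dt,$$
with the conventions $1/0=\infty$ and $1/\infty=0$. If instead $a$ is irrational and $\psi$ is continuous and positive, the same limit holds with $\mathcal H=(\int_0^11/\psi)^{-1}$.

### The square wave

Now let $B\equiv1$, $\psi=\mathbf 1_{[0,\tau)+\mathbb Z}$ and $g=1-\tau$. For coprime $N,P\ge1$, define integers $k,p$ and real numbers $\delta,d$ by
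$$Np-kP=1,\quad0\le k<N,\qquad\delta=P-Na,\qquad d=p-ka-g.$$
By Lemma 9, the step on which $\rho=P/N$ is
$$I_{N,P}=\{a:0\le\delta\le g,\ d>0\}.$$
Put $Q_k(x)=e^{-x}\sum_{i=0}^kx^i/i!$. For $Q\in[0,1]$, let $\Lambda(Q)$ be the unique real root of
$$(1-Q)\,2^Ne^{-P\Lambda}+Q\,2^ke^{-p\Lambda}=1.$$

**Theorem 4.** Fix $\tau$, a nonempty step $I_{N,P}$, and $\delta_0>0$. There is $c>0$ such that, as $\kappa\to\infty$,
$$\Delta=\big(\lambda^\infty-\Lambda(Q_k(\kappa d))\big)\big(1+O(e^{-c\kappa})\big),$$
uniformly over $a\in I_{N,P}$ with $\delta\ge\delta_0$.

**Corollary 5.** Let $a\in I_{N,P}$.

1. If $Na<P$, then
$$\Delta\sim\frac{1-2^{-1/P}}{P}\,\frac{(\kappa d)^k}{k!}\,e^{-\kappa d}.$$
2. If $Na=P$, then $Ng<1$ and
$$\Delta\sim\frac{\log2}{a^2(1-Ng)\,\kappa}.$$
3. If $Ng>1$, the step ends at $a_r=(p-g)/k$, where $\lambda^\infty$ jumps from $\Lambda(0)$ down to $\Lambda(1)$. For every $x>0$,
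$$\lambda^\kappa(a_r-x/\kappa)\to\Lambda(Q_k(kx)).$$

Parts 1 and 2 cover all $(a,\tau)$. If $N\ge2$, then $k\ge1$, and the true exponent satisfies $d\ge k(a_r-a)\ge2kr$, with $r$ as in (1). If $N=1$, then $d=\tau\ge r$. In the example $\tau=0.6$, $a=0.22$ of [GL], the bound (1) gives $\Delta=O(e^{-0.04\kappa})$, whereas in fact $\Delta\sim0.0064\,\kappa^2e^{-0.16\kappa}$.

**Sources of the methods.** The single-lineage process and, for the square wave, the earliest-division dynamics appear in [GL]. The definition of $V$ follows the quasipotential idea of Freidlin and Wentzell [FW]. The delay equation in Section 6 is from [CGL]. Lemma 9 is a variant of the classical three-distance theorem.

## 3. The lineage chain and the limit

Write $\lambda=\lambda^\kappa$. We use one result from [GL, Theorem A.1 and its proof]. Under (H), there are continuous, positive, 1-periodic functions $\phi$ and $\mu$ such that
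$$\phi(v)=2\kappa\int_{v+a}^\infty\psi(t)B(t-v)e^{-\kappa H(v,t)-\lambda(t-v)}\phi(t)\,dt,\tag{3}$$
$$\mu(t)=2\kappa\int_{-\infty}^{t-a}\psi(v)B(t-v)e^{-\kappa H(v,t)-\lambda(t-v)}\mu(v)\,dv.\tag{4}$$

The function $H$ is jointly continuous, by continuity of translations in $L^1_{\rm loc}$. It satisfies $H(v+1,t+1)=H(v,t)$ and $H(v,G(t))=H(v,t)$, and it tends to infinity with $t$. Since $B>0$, we have $H(v,t)>0$ if and only if $t>F(v)$.

Let $(T_n)$ be the Markov chain of division times along one lineage, defined by
$$\mathbb P_v(T_0=v)=1,\qquad\mathbb P_v(T_1>t)=e^{-\kappa H(v,t)}.$$
Almost surely $(T_0,\dots,T_n)$ is a path. The variables $\kappa H(T_{i-1},T_i)$ are independent and exponential with mean 1. Every path satisfies $t_n\ge F^n(t_0)$, and the orbits of $F$ are paths of cost zero.

Iterating (3) gives $\phi(v)=2^n\,\mathbb E_v[e^{-\lambda(T_n-v)}\phi(T_n)]$. For fixed $\kappa$, the function $\phi$ lies between two positive constants. Hence, for every $v$,
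$$\lim_{n\to\infty}\frac1n\log\mathbb E_v\,e^{-\lambda T_n}=-\log2.\tag{5}$$

For $\varepsilon>0$, put $F_\varepsilon(v)=F(v+\varepsilon)+\varepsilon$, and let $\rho_\varepsilon\ge\rho$ be its rotation number.

**Lemma 6.** As $\varepsilon\downarrow0$, we have $F_\varepsilon^n(v)\downarrow F^n(v)$ and $\rho_\varepsilon\to\rho$. For each $\varepsilon>0$ there is $\eta>0$ such that $H(v,t)\le\eta$ implies $t\le F_\varepsilon(v)$.

*Proof.* The first limit follows by induction from monotonicity and right-continuity. By (2), applied to $F_\varepsilon$ and to $F$, it gives $\limsup\rho_\varepsilon\le(F^n(0)+1)/n\le\rho+2/n$ for every $n$.

If the last claim fails, periodicity gives $v_j\to v$ and $t_j>F_\varepsilon(v_j)$ with $H(v_j,t_j)\to0$. For large $j$ we have $t_j>F(v)+\varepsilon$. Thus $H(v,F(v)+\varepsilon)=0$, a contradiction. ∎

**Proof of Theorem 1(1).** Since $T_n\ge v+n\rho-1$, (5) gives $\lambda\rho\le\log2$.

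With probability $(1-e^{-\kappa\eta})^n$, each of the first $n$ steps costs at most $\eta$. In that case $T_n\le F_\varepsilon^n(v)\le v+n\rho_\varepsilon+1$. So (5) gives
$$\lambda\rho_\varepsilon\ge\log2+\log(1-e^{-\kappa\eta}).$$
Let $\kappa\to\infty$ and then $\varepsilon\to0$. ∎

**Proof of Theorem 1(2).** Suppose $\rho=a$. The sequence $F^n(0)-na$ is nondecreasing, and it is bounded by (2). Let $w$ be its limit.

Let $\Gamma$ be the closure of $a\mathbb Z$ in $\mathbb R/\mathbb Z$. Every point of $w+\Gamma$ is a subsequential limit modulo 1 of the points $F^n(0)\in S$. So $w+\Gamma$ misses an open arc of length $g$. Hence $\Gamma$ is finite, of order at most $1/g$. ∎

## 4. Periodic orbits when $\rho>a$

**Lemma 7.** If $\rho>a$, then $\rho$ is rational. Write $\rho=P/N$ in lowest terms and put $f=F^N-P$. The set $Z$ of fixed points of $f$ is finite modulo 1, and $f^{n_0}(\mathbb R)=Z$ for some $n_0\ge1$.

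*Proof.* Write
$$F^n(v)-v-na=\sum_{i=1}^n\big(F^i(v)-F^{i-1}(v)-a\big).\tag{6}$$
If the $i$-th term is nonzero, then $F^i(v)$ is the right end of a gap, and the term is at most the length of that gap. So if $F(v),\dots,F^n(v)$ are distinct modulo 1, the sum is at most 1. By (2), this forces $n(\rho-a)\le2$.

Fix an integer $n_0>2/(\rho-a)$. For every $v$ and every $n\ge n_0$, the point $u=F^n(v)$ then satisfies $F^q(u)=u+q'$ for some integers $q\ge1$ and $q'$. Thus $\rho=q'/q$ is rational, and $(q,q')=(mN,mP)$ for some $m$. So $f^m(u)=u$, and monotonicity gives $f(u)=u$. This proves $f^{n_0}(\mathbb R)=Z$.

For $v\in Z$ and $n=N$, some term of (6) is at least $\rho-a$. So every periodic orbit contains the right end of a gap of length at least $\rho-a$. There are finitely many such gaps modulo 1. ∎

Put $\pi=f^{n_0}$. This map is nondecreasing and right-continuous, commutes with integer translations, and satisfies $\pi\circ f=\pi$.

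For a path, write $x_m=t_{mN}-mP$. Since $x_{m+1}\ge f(x_m)$,
$$\pi(x_m)\text{ is nondecreasing in }m.\tag{7}$$

Fix $z\in Z$ and let $b=\min\{x:\pi(x)>z\}$. The minimum exists because $\pi$ is right-continuous and $Z$ is discrete. We have $z<b\le z^+$, and $\pi=z$ on $[z,b)$. A path with $x_m\ge b$ can be continued at no cost so that $x_{m+n_0}\ge z^+$. Therefore
$$\text{every path with }t_0=z\text{ and some }x_m\ge b\text{ costs at least }V(z).\tag{8}$$

Let $z<y\le y'<b$. By Lemma 6, there is $\varepsilon>0$ with $F_\varepsilon^{n_0N}(y')\le y+n_0P$. With the corresponding $\eta$, every path has the following property:
$$\text{if }x_m\le y'\text{ and the next }n_0N\text{ steps cost at most }\eta,\text{ then }x_{m+n_0}\le y.\tag{9}$$

Take $y=y'$. By (7) and (9), a path from $z$ of cost at most $\eta$, continued at no cost, never has $x_m\ge z^+$. So $V(z)\ge\eta>0$. Clearly $V(z)<\infty$, since one step can be made as long as we like. Thus $0<R<\infty$.

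The inequality $F_\varepsilon^{n_0N}(y)\le y+n_0P$ also gives $\rho_\varepsilon=\rho$. For $a'\in[a,a+\varepsilon]$, the map $G(\cdot+a')$ lies between $F$ and $F_\varepsilon$, so it has the same rotation number. This proves Theorem 1(3).

## 5. Proof of Theorem 2

### Upper bound on $\Delta$ when $\rho>a$

Choose $z$ with $V(z)=R$, let $b$ be as above, and fix $0<c<R$. For $0<\sigma<(b-z)/2$, put $U=[z,z+\sigma]$.

*Claim.* If $\sigma$ is small enough, every path with $t_0\in U$ and cost at most $c$ has $x_m\le b-\sigma$ for all $m$.

Suppose that $x_m>b-\sigma$. Then $m\ge1$. Stop the path at step $mN$ and modify it twice.

First, replace its last point by $G(\max(t_{mN},b+mP))$. This adds at most $\sigma\|\psi\|_\infty\|B\|_\infty$ to the cost, which stays below $R$ for small $\sigma$.

Second, replace $t_0$ by $z$. The result is still a path, because $z\le t_0$. To bound the change in cost, fix $t^*$ with $H(z,t^*)>R$. For small $\sigma$ we have $H(\cdot,t^*)>R$ on $U$, so $t_1<t^*$. By uniform continuity of $H$ on compact sets, the change in cost tends to zero with $\sigma$, uniformly over the paths considered.

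For small $\sigma$, the new path starts at $z$, has $x_m\ge b$, and costs less than $R$. This contradicts (8) and proves the claim.

Fix such a $\sigma$. Take $\eta$ from (9) with $y=z+\sigma$ and $y'=b-\sigma$. Choose an integer $J>c/\eta$ and put $M=Jn_0$.

Consider a path of $MN$ steps that starts in $U$ and costs at most $c$. One of its $J$ consecutive blocks of $n_0N$ steps costs at most $\eta$. Also $x_m\ge z$ for all $m$. By the claim and (9), $x_m\in U$ for some $1\le m\le M$.

By periodicity, $X_m=T_{mN}-mP$ is a time-homogeneous Markov chain. The first $MN$ steps of $(T_n)$ cost more than $c$ with probability $q=Q_{MN-1}(\kappa c)$. So from any point of $U$, the chain $X$ returns to $U$ within $M$ steps with probability at least $1-q$.

Start at $z$. With probability at least $(1-q)^n$, each of the first $n$ returns takes at most $M$ steps. In that case there is a return at some time in $[n,n+M]$, so
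$$T_{nN}\le z+\sigma+(n+M)P.$$
Now (5) gives $P\Delta\le-\log(1-q)$. Since $M$ does not depend on $\kappa$, we get $\limsup\kappa^{-1}\log\Delta\le-c$. Let $c\uparrow R$.

### Lower bound on $\Delta$ when $\rho>a$

**Lemma 8.** Suppose a path $t_0,\dots,t_n$ costs less than $c$. Then there are a neighbourhood of $t_0$ and a number $\kappa_0$ such that $\mathbb P_v(T_n\ge t_n)\ge e^{-\kappa c}$ for all $v$ in that neighbourhood and all $\kappa\ge\kappa_0$.

*Proof.* Choose $\zeta>0$ such that the cost plus $n\zeta$ is less than $c$. Put $\varepsilon_n=1$ and define $\varepsilon_{n-1},\dots,\varepsilon_0$ in turn, as follows.

Since $t_i\in S$, $t_i\ge t_{i-1}+a$ and $B>0$, we have $H(t_{i-1},t_i+\varepsilon_i)>H(t_{i-1},t_i)$. By continuity there are $\varepsilon_{i-1},\gamma_i>0$ such that, for $|u-t_{i-1}|\le\varepsilon_{i-1}$,
$$H(u,t_i)\le H(t_{i-1},t_i)+\zeta,\qquad H(u,t_i+\varepsilon_i)\ge H(u,t_i)+\gamma_i.$$
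For these $u$,
$$\mathbb P_u(t_i<T_1\le t_i+\varepsilon_i)\ge e^{-\kappa(H(t_{i-1},t_i)+\zeta)}(1-e^{-\kappa\gamma_i}).$$
Multiply these bounds using the Markov property. ∎

Fix $c>R$. From any point $v_*$, follow the orbit of $F$ for $n_0N$ steps. Then follow a translate of a nearly optimal path for $V(\pi(v_*))$. This gives a path of cost less than $c$ that ends with $x_m\ge\pi(v_*)^+$.

We have $\pi\le\pi(v_*)$ in a neighbourhood of $v_*$, because $\pi$ is nondecreasing, right-continuous and takes values in a discrete set. By Lemma 8,
$$\mathbb P_v\big(\pi(X_m)>\pi(v)\big)\ge e^{-\kappa c}$$
for $v$ near $v_*$ and $\kappa$ large. Cover $[0,1]$ by finitely many such neighbourhoods. By (7) and periodicity, the inequality then holds with a single value $m=M$, for all real $v$ and all large $\kappa$.

Let $\gamma=\min_{z\in Z}(z^+-z)>0$. The difference $\pi(X_M)-\pi(v)$ is always either zero or at least $\gamma$. Hence
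$$\mathbb E_v\,e^{-\lambda(\pi(T_{MN})-\pi(v))}\le e^{-\lambda MP}\big(1-(1-e^{-\lambda\gamma})e^{-\kappa c}\big).$$
Iterate this inequality. Since $\pi(t)-t$ is bounded, (5) yields
$$MP\,\Delta\ge(1-e^{-\lambda\gamma})e^{-\kappa c}.$$
As $\lambda\to\lambda^\infty>0$, we get $\liminf\kappa^{-1}\log\Delta\ge-c$. Letting $c\downarrow R$ proves part 1.

### The case $\rho=a$

Let $A=\|\psi\|_\infty\|B\|_\infty$. Then $T_i-T_{i-1}\ge a+H(T_{i-1},T_i)/A$, so
$$\mathbb E_0\,e^{-\lambda T_n}\le e^{-\lambda na}\big(1+\lambda/(\kappa A)\big)^{-n}.$$
By (5), $a\Delta\ge\log(1+\lambda/(\kappa A))$. This proves part 2. ∎

## 6. Proof of Theorem 3

Put $\theta=2e^{-\lambda a}-1=e^{a\Delta}-1$. Then $\theta\to0$ and $\theta\sim a\Delta$. It suffices to prove that $\lambda/(\kappa\theta)\to\mathcal H$.

Since $B\equiv1$, we have $H(v,t)=\Psi(t)-\Psi(v+a)$ for $t\ge v+a$, where $\Psi'=\psi$. Multiply (4) by $e^{\lambda t+\kappa\Psi(t)}$ and differentiate. This shows that $\mu$ is Lipschitz and that, almost everywhere,
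$$\mu'+\lambda\mu+\kappa\psi\mu=\kappa(1+\theta)(\psi\mu)(\cdot-a).\tag{10}$$

**Rational $a$.** Write $\langle h\rangle(t)=\frac1N\sum_{j=0}^{N-1}h(t+j/N)$, and set $y=\mu/\langle\mu\rangle$. Then $0<y\le N$ and $\langle y\rangle=1$. Averaging (10) gives
$$(\log\langle\mu\rangle)'+\lambda=\kappa\theta\langle\psi y\rangle.$$
Integrating this over a period, and also combining it with (10), we obtain
$$\frac{\lambda}{\kappa\theta}=\int_0^1\psi y,\qquad\frac{y'}\kappa=-\psi y+(1+\theta)(\psi y)(\cdot-a)-\theta y\langle\psi y\rangle.$$

Let $y_\infty$ be any weak-$*$ limit of $y$ in $L^\infty(\mathbb R/\mathbb Z)$ along a sequence $\kappa\to\infty$. Then $\langle y_\infty\rangle=1$. Passing to the limit in the second identity, in the sense of distributions, shows that $h=\psi y_\infty$ is $a$-periodic. So it is $1/N$-periodic.

For almost every $t$ there are two cases. If some $\psi(t+j/N)$ vanishes, then $h(t)=0$. Otherwise $1=\langle y_\infty\rangle(t)=h(t)\langle1/\psi\rangle(t)$. In both cases $h=1/\langle1/\psi\rangle$. This does not depend on the subsequence, so $\int_0^1\psi y\to\mathcal H$.

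**Irrational $a$.** Normalize $\mu$ by $\int_0^1\psi\mu=1$. Then $\int_0^1\mu\le1/\min\psi$. Dividing (10) by $\kappa$ shows that every weak limit of the probability measures $\psi\mu\,dt$ is invariant under rotation by $a$. It is therefore Lebesgue measure, and $\int_0^1\mu\to\int_0^11/\psi$. Finally, integrating (10) gives $\lambda\int_0^1\mu=\kappa\theta$. ∎

## 7. The square wave

Here $S=[0,\tau)+\mathbb Z$. Write $\{x\}$ for the fractional part of $x$. Put $d_j=\tau-\{ja\}$ and $\beta=d+g-\delta$. From $Np-kP=1$ we get
$$d+g=\frac{1+k\delta}N,\qquad\beta=\frac{1-(N-k)\delta}N.\tag{11}$$

### The steps

**Lemma 9.** The nonempty sets $I_{N,P}$ partition $(0,\infty)$. For $a\in I_{N,P}$ we have $N_a=N$, $\lceil Na\rceil=P$ and $\rho=P/N$. Moreover
$$d_k=d,\qquad d_j\ge d+\beta\quad(0\le j<N,\ j\ne k),\qquad\inf_{I_{N,P}}\beta>0.$$

*Proof.* Given $a$, put $N=N_a$ and $P=\lceil Na\rceil$. Then $F^j(0)=ja$ for $0\le j<N$, and $F^N(0)=P$. So $\rho=P/N$, and 0 has exact period $N$ modulo 1.

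List the real numbers congruent modulo 1 to points of this orbit in increasing order, as $(o_i)_{i\in\mathbb Z}$ with $o_0=0$. Then $o_{i+N}=o_i+1$. The map $F$ is an increasing bijection of this set, so it shifts the index by a constant. Since $F^N(0)=o_{NP}$,
$$F(o_i)=o_{i+P}.\tag{12}$$
Let $k$ maximize $\{ja\}$ over $0\le j<N$, and put $p=\lfloor ka\rfloor+1$. Then $p=o_{Np}$ is the successor of $ka=o_{kP}$, so $Np-kP=1$. Also $d=\tau-\{ka\}>0$ and $0\le\delta\le g$. Hence $a\in I_{N,P}$.

Conversely, let $a\in I_{N,P}$. Then $\beta\ge d>0$. For $0\le j<N$, let $i\in[0,N)$ be the residue of $jP$ modulo $N$. Then $ja\equiv(i-j\delta)/N\pmod1$.

Since $(N-k)P\equiv1\pmod N$, we have
$$k-(N-1-i)(N-k)\ \le\ j\ \le\ i(N-k).$$
Indeed, all three numbers are congruent modulo $N$, the first is less than $N$, and the last is nonnegative. With (11), this gives
$$i\beta\ \le\ \frac{i-j\delta}N\ \le\ \tau-d-(N-1-i)\beta.\tag{13}$$
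So the middle term equals $\{ja\}$. We have $i=0$ exactly when $j=0$. We have $i=N-1$ exactly when $j=k$, and then the right inequality is an equality.

Thus $\{ja\}\in(0,\tau)$ for $0<j<N$, while $Na\in[P-g,P]$. This gives $N_a=N$, $\lceil Na\rceil=P$, and the statements about $d_j$.

Finally, $\beta$ increases with $a$, and a nonempty $I_{N,P}$ contains its left end $(P-g)/N$. So $\inf\beta>0$. ∎

### An exact scalar equation

Let $Y_n=T_n+a$ be the time at which generation $n$ matures, and start from $Y_0=0$. We realize the chain using independent Poisson processes $\Pi_n$ of rate $\kappa$ on $(0,\infty)$:
$$Y_{n+1}=a+\min\big((Y_n+\Pi_n)\cap S\big).$$
Put $e_n=\min\Pi_n$ and $s_n=e_0+\dots+e_{n-1}$, with $s_0=0$. Define
$$\nu=\min\{n\ge0:[Y_n,Y_n+e_n]\not\subset S\},\qquad\Theta=\lfloor Y_\nu\rfloor+1.$$
Thus $\nu$ is the first generation that has to wait in a gap, and $\Theta$ is the end of that gap. For $n\le\nu$ we have $Y_n=na+s_n$.

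**Lemma 10.** Almost surely $\nu<\infty$, and $\mathbb E[2^\nu e^{-\lambda\Theta}]=1$.

*Proof.* Condition on $\Pi_0,\dots,\Pi_{n-1}$, with $\nu\ge n$. The event $\nu=n$ says that $Y_n+\Pi_n$ has no point in $S\cap[Y_n,\lfloor Y_n\rfloor+1)$. It has conditional probability at least $e^{-\kappa}$, so $\nu<\infty$ almost surely. Given this event, $Y_{n+1}$ has the law of one step of the chain started from $\Theta$.

By (3), the function $u(y)=e^{-\lambda y}\phi(y-a)$ satisfies $u(y)=2\,\mathbb E[u(Y_1)\mid Y_0=y]$. Put $\alpha_n=\mathbb E[2^nu(Y_n);\nu\ge n]$. Then
$$\alpha_n-\alpha_{n+1}=\mathbb E[2^{n+1}u(Y_{n+1});\nu=n]=\mathbb E[2^nu(\Theta);\nu=n].$$
The ratio $u(\lfloor y\rfloor+1)/u(y)$ is bounded below by a positive constant. So the right side is at least $c_\kappa\alpha_n$ for some $c_\kappa>0$, and hence $\alpha_n\to0$. Now sum over $n$, using $\alpha_0=u(0)$ and $u(\Theta)=e^{-\lambda\Theta}u(0)$. ∎

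Let $L=N\Theta-P\nu$. Since $Y_{n+1}\ge G(Y_n)+a$, induction gives $G(Y_n)\ge F^n(0)$. By (12),
$$o_{N\Theta}=\Theta\ge G(Y_\nu)\ge F^\nu(0)=o_{P\nu}.$$
So $L$ is a nonnegative integer, and $L\ge1$ exactly when $\Theta>F^\nu(0)$. Since $2^\nu e^{-\lambda\Theta}=2^{-L/P}e^{\Delta\Theta}$, Lemma 10 becomes
$$\mathbb E\big[2^{-L/P}(e^{\Delta\Theta}-1)\big]=\mathbb E\big[1-2^{-L/P}\big].\tag{14}$$

### Proof of Theorem 4

Put $\varepsilon=\min(\delta_0,\inf\beta)$ and $c=\varepsilon/4$. Note that $\varepsilon\le\delta\le g$. Let
$$Q=Q_k(\kappa d)=\mathbb P(s_{k+1}\ge d)\ge e^{-\kappa d}.$$
All constants below are uniform in $a$. For $\kappa>1$, Markov's inequality gives
$$\mathbb P(s_n\ge x)\le\kappa^ne^{-(\kappa-1)x}.\tag{15}$$

*Step 1: the two main events.* Let
$$\Omega_0=\{s_{k+1}<d,\ s_N<\varepsilon\},\qquad\Omega_1=\{d\le s_{k+1}<d+\varepsilon\}.$$

On $\Omega_0$, Lemma 9 gives $s_{j+1}<d_j$ for all $j<N$. Also $Na+s_N\in[P-g,P)$. Hence $(\nu,\Theta,L)=(N,P,0)$.

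On $\Omega_1$, we have $s_{j+1}<d_j$ for $j<k$. Also $ka+s_{k+1}\in[p-g,p)$ and $\lfloor ka\rfloor=p-1$. Hence $(\nu,\Theta,L)=(k,p,1)$.

By (15),
$$\mathbb P(\Omega_0)=1-Q+O(e^{-2c\kappa}),\qquad\mathbb P(\Omega_1)=Q\big(1+O(e^{-2c\kappa})\big).\tag{16}$$

*Step 2: the right side of (14).* Suppose $L\ge1$, and write $\nu=mN+j$ with $0\le j<N$. Then $\Theta>mP+ja$, so $\Theta\ge mP+\lfloor ja\rfloor+1$. By the definition of $\nu$, we also have $\nu a+s_{\nu+1}\ge\Theta-g$. Together these give $s_{\nu+1}\ge m\delta+d_j$. Therefore
$$\mathbb P(L\ge1)\le\sum_{m\ge0}\sum_{j=0}^{N-1}\mathbb P(s_{mN+j+1}\ge m\delta+d_j).$$
The term $(m,j)=(0,k)$ equals $Q$. By (15) and Lemma 9, the other terms sum to at most
$$N\kappa^Ne^{-(\kappa-1)d}\Big(e^{-(\kappa-1)\beta}+\sum_{m\ge1}\big(\kappa^Ne^{-(\kappa-1)\delta}\big)^m\Big)=O(Qe^{-2c\kappa}).$$
With (16), this yields
$$\mathbb E[1-2^{-L/P}]=(1-2^{-1/P})\,Q\,\big(1+O(e^{-2c\kappa})\big).\tag{17}$$

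*Step 3: the left side of (14).* If $\nu>mN$, then $Y_{mN}\in S$. So $Y_{mN}=G(Y_{mN})\ge mP$, which means $s_{mN}\ge m\delta$. Hence
$$\mathbb P(\nu>mN)\le\big(\kappa^Ne^{-(\kappa-1)\delta}\big)^m.$$
Since $e_n<\tau$ for $n<\nu$, we have $\Theta\le(a+1)\nu+1$. Thus every fixed exponential moment of $\Theta$ stays bounded as $\kappa\to\infty$.

We have $0\le e^{\Delta\Theta}-1\le\Delta\Theta e^{\lambda^\infty\Theta}$. By (16) and the Cauchy–Schwarz inequality, the complement of $\Omega_0\cup\Omega_1$ contributes $O(\Delta e^{-c\kappa})$ to the left side of (14). That side therefore equals $\Phi(\Delta)+O(\Delta e^{-c\kappa})$, where
$$\Phi(x)=(1-Q)(e^{Px}-1)+Q\,2^{-1/P}(e^{px}-1).$$

*Step 4: conclusion.* Let $D=\lambda^\infty-\Lambda(Q)$. The equation defining $\Lambda$ reads
$$\Phi(D)=(1-2^{-1/P})Q.\tag{18}$$
The function $\Phi$ is increasing, with $\Phi(0)=0$ and $\Phi'\ge1/2$ on $[0,\infty)$. Also $\Phi'$ is bounded on $[0,1]$, uniformly in $Q$. Hence $c'Q\le D\le Q$ for a constant $c'>0$.

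By (14), (17) and Step 3,
$$|\Delta-D|\le2|\Phi(\Delta)-\Phi(D)|=O\big((\Delta+D)e^{-c\kappa}\big).$$
So $\Delta=D(1+O(e^{-c\kappa}))$. ∎

### Proof of Corollary 5

1. For fixed $a$, we have $Q\sim(\kappa d)^ke^{-\kappa d}/k!\to0$. Then (18) gives $D\sim(1-2^{-1/P})Q/P$, and Theorem 4 applies with $\delta_0=\delta$.

2. Here $\delta=0$, so (11) gives $1/N-g=d>0$. The $N$ translates of the gap by multiples of $1/N$ are therefore disjoint modulo 1. So $\mathcal H=1-Ng$, and Theorem 3 applies.

3. If $Ng>1$, then $N\ge2$ and $k\ge1$. By (11), the condition $d>0$ is equivalent to $\delta>(Ng-1)/k$, and this lower bound is positive. So $a_r=(p-g)/k$, $d=k(a_r-a)$, and Theorem 4 holds uniformly on the whole step. At $a=a_r-x/\kappa$ we have $\kappa d=kx$, which gives the stated limit.

   Finally, let $a\uparrow a_r$ in (13). This shows that $\{ja_r\}\in(0,\tau)$ for $0<j<k$, while $ka_r=p-g$. Hence $N_{a_r}=k$ and $\lambda^\infty(a_r)=k\log2/p=\Lambda(1)$. ∎
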